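\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3cm,bottom=2.5cm,right=2.3cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sec}{\Gamma^{\infty}}
\newcommand{\ch}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
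\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tE}{\widetilde E}
\newcommand{\tP}{\widetilde P}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\begin{document}

\title{Equicausal functionals and nonlinear field theory on fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equicausal functionals of Hawkins, Rejzner and Visser are closed under the Peierls bracket of a quasilinear, regularly hyperbolic Lagrangian on an arbitrary fiber bundle. Off shell the bracket depends on a connection on the fibers, and the Jacobi identity holds exactly when this connection is flat. Adjoining a multiplier field gives an off-shell Poisson algebra for every bundle. With no assumption of global existence, we prove that the Koszul complex resolves the on-shell algebra, describe the on-shell ideal, and establish the time-slice axiom for germs of observables. For the full algebras the axiom holds if and only if all solutions on the slice extend globally. These results correct and extend the main theorem of Brunetti and Moro.
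\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we construct the Poisson algebra of observables of a nonlinear Lagrangian field theory on a general fiber bundle, identify its on-shell quotient, and determine when it satisfies the time-slice axiom.

In the functional approach of Brunetti, Fredenhagen and Ribeiro \cite{BFR}, observables are smooth functions on the space of all field configurations, and the Peierls bracket is built from the Green operators of the linearized equations. Brunetti and Moro \cite{BM} carried this approach from scalar fields to sections of fiber bundles. Their main theorem asserts that, when the linearized equations are normally hyperbolic, the microcausal functionals form a nuclear Poisson algebra. They leave the time-slice axiom open. Moro \cite[Introduction]{Mor} also poses the problem of comparing the ideal generated by the field equations with the ideal of functionals that vanish on solutions.

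That theorem needs two corrections. The first is known. Hawkins, Rejzner and Visser \cite{HRV} showed that the bracket of two microcausal functionals can be discontinuous. They introduced the smaller class of \emph{equicausal} functionals and proved, for the free field, closure under the bracket, exactness of the Koszul complex and the time-slice axiom; see also \cite{Vis}. In that setting the propagator does not depend on the field. Field dependent propagators were treated earlier by Dabrowski \cite{Dab}, who constructed retarded products on other variants of the microcausal class. For interacting theories, the time-slice axiom has been studied in formal perturbation theory \cite{CF}, and directly on the space of solutions \cite{Kha}.

The second correction is specific to bundles. Away from solutions, the Hessian of the action depends on a torsion-free connection. This dependence was noted by Marolf \cite[\S II\,B]{Mar}, who proved the Jacobi identity in linear coordinates. We find that the Jacobi identity has a defect, given by the curvature contracted with the field equations. In particular it fails for wave maps into a sphere, whichever connection is chosen.

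Our results hold for every first order Lagrangian that is regularly hyperbolic in the sense of Christodoulou \cite{Chr}, with propagation speeds bounded by a globally hyperbolic metric. The principal symbol may depend on the field and its first derivatives, need not be scalar, and may have characteristics of variable multiplicity. In this generality we prove the following.
\begin{itemize}
\item[$(i)$] Equicausal functionals are closed under the Peierls bracket (Theorem \ref{thm:closed}). They form a Poisson algebra if and only if the connection is flat (Theorem \ref{thm:jacobi}). For every bundle, the equicausal functionals of the field and of a multiplier form a Poisson algebra (Theorem \ref{thm:sharp}).
\item[$(ii)$] The Koszul complex is exact in positive degrees. The on-shell ideal consists of the functionals which, near each solution, vanish on all fields that solve the equations on a large enough compact set (Theorem \ref{thm:koszul}). The quotient is always a Poisson algebra. The ideal equals the vanishing ideal of the solutions when these are stable under small changes of the data, and it can be smaller otherwise.
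\item[$(iii)$] The time-slice axiom always holds for germs at a solution. It holds for the algebras themselves if and only if every solution on the given neighborhood of a Cauchy surface extends to the whole spacetime (Theorem \ref{thm:slice}).
\end{itemize}

Several ideas come from earlier work. The use of the Koszul complex for functionals is from \cite{FR}, and our homotopy is a nonlinear counterpart of the one in \cite{HRV}. It is built from classical M\o ller maps \cite{DF}, whose construction by the Nash--Moser method was announced by Brunetti, Fredenhagen and Ribeiro \cite{Rib}. Reducing brackets to compositions of multilinear maps is the point of view of \cite{Dab}. The analytic input we add is a wave front set estimate for Green operators that is uniform in the background field (Theorem \ref{thm:green}). For a single operator, the splitting into two frequency cones which it provides is the property that Fewster \cite{Few} calls decomposability.

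The paper is organized as follows. Section 2 fixes the Lagrangians, the configuration space and the cones that replace the light cone. Section 3 defines equicausal functionals and the maps that preserve them. Section 4 treats the Peierls bracket and the Jacobi identity. Section 5 contains the results on the on-shell algebra, and Section 6 applies them to wave maps. The two appendices prove the linear estimates.

\section{Geometrical setting}

\subsection{Preliminaries}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $m\ge2$. We fix a Cauchy temporal function $t$ \cite{BS} and write $\Sigma_{t_0}=t^{-1}(t_0)$. Densities are identified with functions by means of $d\mu_g$. For compact $K$ we put $J(K)=J^+(K)\cup J^-(K)$, and we call the compact set $J^+(K)\cap J^-(K)$ the \emph{causal hull} of $K$. A \emph{cutoff} is an element of $C^\infty_c(M)$, and ``near $K$'' means on some neighborhood of $K$. The space $\Sec(V)$ of smooth sections of a vector bundle has its Fr\'echet topology, and smoothness is meant in the sense of Bastiani.

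We use wave front sets of \emph{bounded sets} $H$ of distributional sections. A covector is not in $\WF(H)$ if the usual rapid decay of localized Fourier transforms holds there with a cutoff, a cone and constants that are the same for all elements of $H$. Thus $H$ is bounded in H\"ormander's space $\mathcal D'_\Lambda$ exactly when $\WF(H)\subset\Lambda$, and $\WF(H)=\emptyset$ means that $H$ is bounded in $C^\infty$. For kernels on $M\times M^k$ we write $(x,\xi;y,\eta)\in\WF'$ if $(x,y;\xi,-\eta)\in \WF$. We call $\xi$ the \emph{output} and $\eta_1,\dots,\eta_k$ the \emph{inputs}. Two standard facts will be used.
\begin{itemize}
\item[(W1)] The wave front set estimates for tensor products, products, and the action and composition of kernels \cite[Theorems 8.2.9--8.2.14]{Hor} hold for bounded sets. Indeed, the underlying operations are continuous or hypocontinuous between the spaces $\mathcal D'_\Lambda$ \cite{BDH}.
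\item[(W2)] Let $\{P_u\}$ be a compact family of differential operators of a fixed order, all with invertible principal symbol at a covector, and let $\{w_u\}$ be bounded. If the covector is not in $\WF(\{P_uw_u\})$, it is not in $\WF(\{w_u\})$. This holds because the symbols in the microlocal parametrix construction are bounded in $u$.
\end{itemize}

\begin{definition}\label{def:hyp}
Let $P:\Sec(V)\to\Sec(V^*)$ be a linear differential operator of second order. Let $\sigma(\xi)$ be the bilinear form on $V$ obtained by replacing $\partial$ with $\xi$ in its second order part. We call $P$ \emph{hyperbolic} if $\sigma(\xi)$ is symmetric and there is an automorphism $S$ of $V^*$ such that $a(\xi)=S\sigma(\xi)$ is symmetric and, at each point of $M$,
\begin{itemize}
\item[(H1)] $a(\xi)$ is negative definite for all timelike covectors $\xi$;
\item[(H2)] there is a vector $T$ such that $a(\xi)$ is positive definite whenever $\xi\ne0$ and $\xi(T)=0$.
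\end{itemize}
\end{definition}

For $S=\pm1$ this is regular hyperbolicity \cite{Chr}, with speeds bounded by $g$. The factor $S$ also admits $\sigma=g^{-1}\otimes h$ for a fiber metric $h$ of any signature. The case of positive $h$ is the one considered in \cite{BM}.

\subsection{Lagrangians and field configurations}

Let $B\to M$ be a fiber bundle with vertical bundle $VB$, let $\cO\subset J^1B$ be open, and let $\lambda\in C^\infty(\cO)$. The configuration space is
\[
\cC=\{\varphi\in\Sec(B):\ j^1\varphi(M)\subset\cO\},
\]
with the topology of locally uniform convergence of all derivatives. It is separable and metrizable. The generalized Lagrangian $\mathcal L(f)(\varphi)=\int f\,\lambda(j^1\varphi)\,d\mu_g$ has a quasilinear Euler--Lagrange operator $E(\varphi)\in\Sec(\varphi^*V^*B)$. Its symbol $\sigma_q$ is symmetric and depends on $q=j^1_x\varphi$. We make one standing assumption:
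\begin{quote}
\emph{there are automorphisms $S_q$, smooth in $q\in\cO$, such that $a_q=S_q\sigma_q$ is symmetric and satisfies} (H1) \emph{and} (H2).
\end{quote}
The closed set of solutions is denoted by $\cS=\{\varphi\in\cC:E(\varphi)=0\}$.

A \emph{chart} at $\varphi_0\in\cC$ is a fiber preserving open embedding $\ch$ of $V=\varphi_0^*VB$ into $B$ which maps the zero section to $\varphi_0$. We put $\cE=\Sec(V)$ and identify $J^1V$ with an open subset of $J^1B$. If $\kappa$ is a cutoff, then $\ch(\kappa u)\in\cC$ for all $u$ in a neighborhood of $0\in\cE$. If $\kappa=1$ near $K$, every $\varphi$ close to $\varphi_0$ agrees near $K$ with such a section.

We next define the cones. For $v\ne0$ the quadratic form $\xi\mapsto a_q(\xi)(v,v)$ is Lorentzian. The set where it is nonpositive consists of two half cones, which are separated by $\ker T$. Let $C_q$ be the convex hull of the union, over all $v\neq0$, of the half cones containing $dt$. Then $\sigma_q(\xi)$ is invertible for $\xi\notin\pm C_q$. A vector $T$ with $dt(T)=1$ satisfies (H2) exactly when it is positive on $C_q\setminus0$. This condition is convex in $T$ and open in $(q,T)$. By a partition of unity there are therefore a vector field $T$ with $dt(T)=1$ and a positive continuous function $\epsilon$ such that
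\[
\cQ=\{q\in J^1_xV:\ x\in M,\ |q|\le\epsilon(x)\}
\]
lies in $\cO$ and $T$ satisfies (H2) for all $q\in\cQ$.

\begin{definition}
For such a set $\cQ$, the fiberwise convex hull $C\subset T^*M$ of $\bigcup_{q\in\cQ}C_q$ is an \emph{admissible cone} at $\varphi_0$. We write $\dot C=C\setminus 0$.
\end{definition}

The set $C\cap\{\xi(T)=1\}$ is proper over $M$. Hence $C$ is closed, its fibers are convex, and $C\cap(-C)=0$. Any two admissible cones at $\varphi_0$ contain a third, even if they come from different charts. If $\sigma=g^{-1}\otimes h$, then $C$ is just one half of the closed light cone of $g$.

\section{Observables}

A function $F$ on a set of sections is \emph{localized} in a compact set $K$ if it takes the same value on any two sections that agree near $K$. A map $\Phi$ between sets of sections is \emph{proper} if, for every compact $K'$, the map $u\mapsto\Phi(u)|_{K'}$ is localized in some compact set. We write $F^{(k)}[u]$ and $\Phi^{(k)}[u]$ for the kernels of the $k$th derivatives.

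\begin{definition}\label{def:causal}
Let $C$ be an admissible cone and let $\cW$ be an open set of sections of a vector bundle over $M$.
\begin{itemize}
\item[$(i)$] A smooth function $F:\cW\to\R$, localized in a compact set, is \emph{$C$-equicausal} if $\WF(F^{(k)}[Z])\cap C^k=\emptyset$ for all $k\ge1$ and all compact $Z\subset\cW$.
\item[$(ii)$] A bounded set of kernels on $M\times M^k$ is \emph{$C$-causal} if every element of its $\WF'$ whose inputs all lie in $C$ has its output in $\dot C$. A smooth proper map $\Phi$ from $\cW$ to the sections of a vector bundle is \emph{$C$-causal} if $\Phi^{(k)}[Z]$ is $C$-causal for all $k\ge1$ and all compact $Z\subset\cW$.
\end{itemize}
\end{definition}

Our kernels are real, so these conditions then hold for $-C$ too. Recall that $C$ contains the zero covectors. Since $\dot C\cap(-\dot C)=\emptyset$, the $\WF'$ of a causal set has no element whose inputs all vanish. With proper supports, such kernels therefore map bounded sets of smooth sections to bounded sets of smooth sections.

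\begin{lemma}\label{lem:calc}
The following hold for a fixed cone $C$.
\begin{itemize}
\item[$(i)$] Nonlinear differential operators are causal, and so are tuples of causal maps.
\item[$(ii)$] If $\Phi,\Psi$ are causal and $F$ is equicausal, then $\Psi\circ\Phi$ is causal and $F\circ\Phi$ is equicausal.
\item[$(iii)$] Smooth functions of finitely many equicausal functionals are equicausal. If $F$ is equicausal, so is $(u,v)\mapsto dF[u](v)$. If $F(u,\ell)$ is equicausal, where $\ell$ is a scalar field ranging over a neighborhood of the constants in $[0,1]$, then so is $\int_0^1F(u,\ell)\,d\ell$.
\item[$(iv)$] If $\Phi$ is smooth and proper, and $d\Phi[u](v)=\Psi(u,\Phi(u),v)$ with $\Psi$ causal, then $\Phi$ is causal.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The derivatives are multidifferential operators whose coefficients are bounded in $C^\infty$ for $u\in Z$. On their $\WF'$ all base points coincide and $\xi=\eta_1+\dots+\eta_k$. A sum of elements of $C$, not all zero, lies in $\dot C$. The claim about tuples is immediate.

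$(ii)$ By the chain rule it suffices to consider $A\circ(A_1\otimes\dots\otimes A_l)$, where $A$ ranges over $\Psi^{(l)}[\Phi(Z)]$ or $F^{(l)}[\Phi(Z)]$ and each $A_i$ ranges over a causal set. In an element of the $\WF'$ of the tensor product, each block is zero or lies in the $\WF'$ of its factor, and some block is nonzero. So the inputs cannot all vanish, and the composition is defined. Moreover, if the inputs lie in $C$, the outputs form a nonzero element of $C^l$. By (W1), such inputs produce an output in $\dot C$ in the case of $\Psi$, and they do not occur in the case of $F$.

$(iii)$ The derivatives of $f(F_1,\dots,F_n)$ are sums of tensor products of derivatives of the $F_i$, with coefficients bounded on $Z$. A singular covector in $C^k$ would have a nonzero block that is singular for one factor, which is excluded. The derivatives of $dF[u](v)$ consist of $F^{(k)}[u]$ and $F^{(k+1)}[u](v,\cdot)$. The latter is singular at $\eta$ only if $F^{(k+1)}$ is singular at $(0,\eta)$. Finally, one may differentiate under the integral sign, and averaging preserves uniform Fourier bounds.

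$(iv)$ The kernel $\Phi^{(k+1)}$ is a sum of compositions of derivatives of $\Psi$ with identities and with kernels $\Phi^{(j)}$, $1\le j\le k$. Use induction and the proof of $(ii)$.
\end{proof}

\begin{definition}\label{def:ec}
Let $\cU\subset\cC$ be open. A function $F:\cU\to\R$ is \emph{equicausal} if the following holds at every $\varphi_0\in\cU$. On some neighborhood of $\varphi_0$, $F$ is localized in a compact set $K$; and, for a cutoff $\kappa$ equal to $1$ near $K$, the function $u\mapsto F(\ch(\kappa u))$ is $C$-equicausal near $0\in\cE$ for some admissible cone $C$ at $\varphi_0$. We denote the set of these functions by $\cF(\cU)$. Those for which one $K$ serves at all points form the subset $\cF_c(\cU)$.
\end{definition}

Changes of chart are differential operators of order zero, so the definition does not depend on the chart. We abbreviate $F(\ch(\kappa u))$ to $F(u)$. Conversely, a $C$-equicausal function near $0\in\cE$, localized in $K$, defines an equicausal functional on a neighborhood of $\varphi_0$. Indeed, every $\varphi$ close to $\varphi_0$ has an admissible cone contained in $C$ over $K$. The definition applies equally to functionals of sections of $A\to M$, where $A\to B$ is a vector bundle. In that case we use the cones of the underlying section of $B$.

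For the light cone, the condition on the derivatives is the one introduced in \cite{HRV}, with equicontinuity expressed as boundedness in a space $\mathcal D'_\Lambda$. In that case $\cF_c(\cU)$ is a subspace of the microcausal functionals of \cite{BM}.

\begin{proposition}\label{prop:pu}
The set $\cF(\cU)$ is an algebra, closed under composition with smooth functions of finitely many variables. It contains the local functionals $\int\theta(j^r\varphi)\,d\mu_g$, where $\theta$ is smooth and vanishes outside a compact set of $M$. Every open cover of $\cU$ has a subordinate, locally finite partition of unity in $\cF(\cU)$.
\end{proposition}

\begin{proof}
The first two claims follow from Lemma \ref{lem:calc}. Embed $B$ in $\R^d$ by a map $\iota$. By the Sobolev inequality, the sublevel sets of the local functionals $\int\kappa^2\sum_{j\le n}|D^j(\iota\varphi-\iota\varphi_0)|^2d\mu_g$ form a neighborhood basis of $\varphi_0$. Composing with bump functions and using the Lindel\"of property, we obtain $f_n\in\cF(\cU)$ with values in $[0,1]$, each supported in a member of the cover, such that the interiors of the sets $\{f_n=1\}$ cover $\cU$. Take $f_n\prod_{i<n}(1-f_i)$.
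\end{proof}

\begin{remark}
The nuclear topology of \cite{BFR,BM} is available here as well. It is the initial topology for the maps $F\mapsto F(\varphi)$ and $F\mapsto F^{(k)}[\varphi]$. The latter take values in spaces of compactly supported distributions with wave front set in an open cone. These spaces are nuclear \cite{DB}, and a subspace of a product of nuclear spaces is nuclear.
\end{remark}

\section{The Peierls bracket}

We start with two results on hyperbolic equations. They are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{lemma}\label{lem:uniq}
Let $t(x)>t_0$ and $D_x=J^-(x)\cap\{t\ge t_0\}$.
\begin{itemize}
\item[$(i)$] Let $P$ be hyperbolic and $w$ smooth. If $Pw=0$ near $D_x$ and the Cauchy data of $w$ on $\Sigma_{t_0}$ vanish near $D_x\cap\Sigma_{t_0}$, then $w=0$ near $x$.
\item[$(ii)$] Two elements of $\cC$ that solve $E=0$ near $D_x$, and have the same Cauchy data near $D_x\cap\Sigma_{t_0}$, agree near $x$.
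\end{itemize}
The same holds with time reversed.
\end{lemma}

Fix a chart at $\varphi_0$ and an admissible cone $C$ coming from a set $\cQ$. A \emph{hyperbolic family} is a family of second order operators $P_u:\Sec(V)\to\Sec(V^*)$, for $u$ in a neighborhood $\cW$ of $0$ in a space of sections, with two properties. First, the coefficients are nonlinear differential operators in $u$ and do not depend on $u$ outside a fixed compact set. Second, the symbol of $P_u$ is $\sigma_{q_u}$, where $u\mapsto q_u\in\Sec(J^1V)$ is a linear differential operator with compact support. We shrink $\cW$ so that each $q_u$ takes values in $\cQ$. The formal transposes $P_u^t$ again form a hyperbolic family.

\begin{theorem}\label{thm:green}
The operators of a hyperbolic family have unique retarded and advanced Green operators $\Delta^\pm_u$, with $\supp\Delta_u^\pm f\subset J^\pm(\supp f)$. For all cutoffs $\chi,\chi'$, the map $(u,f)\mapsto\chi\Delta_u^\pm\chi'f$ is smooth and tame in the sense of \cite{Ham}. For every compact $Z\subset\cW$,
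\begin{equation}\label{eq:WF}
\WF'\big(\{\Delta^\pm_u:u\in Z\}\big)\subset\{(x,\xi;x,\xi):\xi\ne0\}\ \cup\ (\dot C\times\dot C)\ \cup\ \big((-\dot C)\times(-\dot C)\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:green}
The maps $(u,f)\mapsto\Delta^\pm_u\chi f$ are $C$-causal.
\end{corollary}

\begin{proof}
Differentiating $P_u\Delta^\pm_uf=f$ and using uniqueness gives $d\Delta^\pm=-\Delta^\pm\,dP\,\Delta^\pm$. Hence all derivatives are sums of compositions of Green operators with compactly supported multidifferential operators. Where $f$ is not differentiated, the smooth section $\Delta_u^\pm\chi f$ is part of the coefficients. The factors are causal by \eqref{eq:WF} and Lemma \ref{lem:calc}$(i)$, and they compose as in Lemma \ref{lem:calc}$(ii)$.
\end{proof}

Choose a smooth family $\nabla$ of torsion-free connections on the fibers of $B$, with curvature $R$. The linearized operator $P_\varphi$ is the covariant Hessian of the action. In a chart with Christoffel symbols $\Gamma_u$,
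\begin{equation}\label{eq:hess}
\langle P_uv,w\rangle=\langle dE[u](v),w\rangle-\langle E(u),\Gamma_u(v,w)\rangle .
\end{equation}
It is formally self-adjoint. For a Levi-Civita connection it is the second variation in the exponential chart centered at $\varphi$, which is the operator used in \cite{BM}. We replace $u$ by $\kappa u$, with $\kappa=1$ on a large compact set, and keep the notation $P_u$. This is a hyperbolic family. Put $\Delta=\Delta^+-\Delta^-$. Then $(\Delta^\pm)^t=\Delta^\mp$, and these operators extend by transposition to compactly supported distributions.

\begin{lemma}\label{lem:ham}
If $G$ is $C$-equicausal, then $X_G(u)=\Delta_u\,dG[u]$ is a smooth section, and the map $X_G$ is $C$-causal.
\end{lemma}

\begin{proof}
Write $X=X_G$. For every cutoff $\chi$, the functional
\[
(u,f)\mapsto\langle X(u),\chi f\rangle=-dG[u](\Delta_u\chi f)
\]
is equicausal by Lemma \ref{lem:calc} and Corollary \ref{cor:green}. So the weak derivatives of $X$ exist, and $\WF(X^{(k)}[Z])$ does not meet $\pm C^{k+1}$ for any $k\ge0$. Let $(x,\xi;y,\eta)\in\WF'(X^{(k)}[Z])$ have its inputs in $C$. Then $\xi\notin -C$, and in particular $\xi\ne0$. We show by induction on $k$ that $\xi\in C$.

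If $\xi\notin C$, every $P_u$ has invertible symbol at $\xi$. By (W2), the point then belongs to the $\WF'$ of the kernels $P_uX^{(k)}[u]$. For $k=0$ these vanish, so $\WF(X(Z))\subset C$. As $\WF(X(Z))$ also avoids $C$, the set $X(Z)$ is bounded in $C^\infty$. For $k\ge1$, differentiating $P_uX(u)=0$ gives
\[
P_u\,X^{(k)}[u](v_1,\dots,v_k)=-\sum_{\emptyset\ne I\subset\{1,\dots,k\}}P^{(|I|)}[u](v_I)\;X^{(k-|I|)}[u](v_{I^c}).
\]
The right side is causal by the induction hypothesis. Hence $\xi\in C$, a contradiction.

It remains to show that $X$ is smooth with values in $\cE$. Each map $(u,v_1,\dots,v_k)\mapsto X^{(k)}[u](v_1,\dots,v_k)$ is weakly continuous and, by the above, sends compact sets to bounded sets of $\cE$. On bounded sets of the Montel space $\cE$, convergence as distributions implies convergence in $\cE$. So these maps are continuous, and the fundamental theorem of calculus identifies them with the derivatives of $X$.
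\end{proof}

\begin{definition}
The \emph{Peierls bracket} of $F,G\in\cF(\cU)$ is $\{F,G\}(\varphi)=\langle dF[\varphi],\Delta_\varphi\,dG[\varphi]\rangle$.
\end{definition}

We shall use the following approximation. Let $f$ have compact support and let $\Lambda=\WF(f)$ be disjoint from $\pm C$. There are test sections $f_n\to f$ in $\mathcal D'_\Lambda$, supported in any given neighborhood of $\supp f$ \cite[Theorem 8.2.3]{Hor}. By \eqref{eq:WF}, the sets $\{\Delta^\pm f_n\}$ have wave front set in $\Lambda$. Since $P\Delta f_n=0$, (W2) shows that $\{\Delta f_n\}$ is bounded in $C^\infty$. Consequently
\begin{equation}\label{eq:approx}
\Delta^\pm f_n\to\Delta^\pm f\ \text{ in }\mathcal D'_\Lambda,\qquad \Delta f_n\to\Delta f\ \text{ in }C^\infty .
\end{equation}

\begin{theorem}\label{thm:closed}
The Peierls bracket maps $\cF(\cU)\times\cF(\cU)$ into $\cF(\cU)$. It is antisymmetric and satisfies the Leibniz rule. If $F$ and $G$ are localized in $K_1$ and $K_2$, then $\{F,G\}$ is localized in the causal hull of $K_1\cup K_2$, and it vanishes when $J(K_1)\cap K_2=\emptyset$. In particular $\cF_c(\cU)$ is closed under the bracket.
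\end{theorem}

\begin{proof}
Let $K=K_1\cup K_2$. By the support property and Lemma \ref{lem:uniq}$(i)$, the kernels of $\Delta^\pm_\varphi$ near $K\times K$ are determined by the coefficients of $P_\varphi$ near the causal hull of $K$. This and the support property give the statements on localization. Near a given $\varphi_0$, choose $\kappa=1$ near this hull, and choose a cone $C$ that serves for both $F$ and $G$. Then $\{F,G\}(u)=dF[u](X_G(u))$ is $C$-equicausal by Lemmas \ref{lem:calc} and \ref{lem:ham}. Antisymmetry follows from $\Delta^t=-\Delta$ and \eqref{eq:approx}. The Leibniz rule is that of $d$.
\end{proof}

\begin{theorem}\label{thm:jacobi}
Let $F_1,F_2,F_3\in\cF(\cU)$ and $X_i=X_{F_i}$. Then
\begin{equation}\label{eq:jac}
\sum_{\mathrm{cyc}}\{\{F_1,F_2\},F_3\}=-\Big\langle E,\ \sum_{\mathrm{cyc}}R(X_1,X_2)\,\Delta^+dF_3\Big\rangle .
\end{equation}
If the $F_i$ are localized in $K$, the sum on the right is supported in the causal hull of $K$.

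The bracket makes $\cF(\cU)$ a Poisson algebra if and only if $R$ vanishes at all points $\varphi(x)$ with $\varphi\in\cU$ and $x\in M$. Otherwise the Jacobi identity already fails for three local functionals.
\end{theorem}

\begin{proof}
Fix $\varphi$ and take a chart at $\varphi$ that agrees near the zero section with the exponential map of $\nabla$. Then $\Gamma_0=0$ and $R(a,b)c=d\Gamma(a)(b,c)-d\Gamma(b)(a,c)$, with derivatives taken at $u=0$. For sections whose supports have compact intersection, put $\Theta(a,b,c)=\langle dP(a)b,c\rangle$, with $P_u$ as in \eqref{eq:hess}. It is symmetric in $b,c$. It equals the third variation of the action, which is totally symmetric, minus $\langle E,d\Gamma(a)(b,c)\rangle$. Hence
\begin{equation}\label{eq:ricci}
\Theta(a,b,c)-\Theta(b,a,c)=-\langle E,R(a,b)c\rangle .
\end{equation}

Write $f_i=dF_i[0]$ and $Y_i^\pm=\Delta^\pm f_i$, so that $X_i=Y_i^+-Y_i^-$. We have $d\Delta=-\Delta\,dP\,\Delta^+-\Delta^-\,dP\,\Delta$. For a test section $v$ this gives
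\[
d\{F_1,F_2\}(v)=d^2F_1(v,X_2)-d^2F_2(v,X_1)+\Theta(v,X_1,Y_2^+)-\Theta(v,Y_1^+,X_2).
\]
The transpositions are justified by \eqref{eq:approx}, since $f_i$, $d^2F_2(v,\cdot)$ and $dP(v)Y_2^+$ are compactly supported and have wave front sets disjoint from $\pm C$. Take $v=\kappa X_3$, with $\kappa=1$ on a large compact set, and sum cyclically. The terms $d^2F_i$ cancel. By \eqref{eq:approx}, the remaining terms and the distribution $\sum_{\rm cyc} R(X_1,X_2)Y_3^+$ are continuous under approximation of the $f_i$. So we may assume that the $f_i$ are test sections.

The left side of \eqref{eq:jac} is now
\[
\sum_{\mathrm{cyc}}\big[\Theta(Y_3^+-Y_3^-,Y_1^+,Y_2^-)-\Theta(Y_3^+-Y_3^-,Y_1^-,Y_2^+)\big].
\]
The cutoff has been dropped because each term contains a retarded and an advanced section. After relabeling cyclically, this is
\[
\sum_{\pm}\sum_{\mathrm{cyc}}\big[\Theta(Y_1^\pm,Y_2^\pm,Y_3^\mp)-\Theta(Y_2^\pm,Y_1^\pm,Y_3^\mp)\big]
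=-\Big\langle E,\sum_\pm\sum_{\mathrm{cyc}}R(Y_1^\pm,Y_2^\pm)Y_3^\mp\Big\rangle
\]
by \eqref{eq:ricci}. The last sum is supported in the causal hull. It equals $\sum_{\rm cyc}R(X_1,X_2)Y_3^+$ by the first Bianchi identity. Indeed, on expanding the latter, the terms with three plus signs cancel, those with two minus signs are as required, and those with one minus sign combine as
\[
-R(Y_1^-,Y_2^+)Y_3^+-R(Y_3^+,Y_1^-)Y_2^+=R(Y_2^+,Y_3^+)Y_1^- .
\]
This proves \eqref{eq:jac}, and with it the Jacobi identity in the flat case.

Conversely, suppose that $R(a_1,a_2)a_3\neq0$ at $\varphi(x)$. Adding $\varepsilon(t-t(x))^2v$ in the chart preserves $j^1_x\varphi$ and changes $E(\varphi)(x)$ by $2\varepsilon\sigma(dt)v(x)$. Since $\sigma(dt)$ is invertible, we may assume that $E(\varphi)(x)$ does not annihilate $R(a_1,a_2)a_3$.

The map $f\mapsto(\Delta f)(x)$ on test sections is onto. For if a covector $\alpha$ annihilates its range, then $w=\Delta^+(\alpha\delta_x)=\Delta^-(\alpha\delta_x)$ is supported at $x$. If $w$ were nonzero, $Pw$ would have order at least two, because $\det\sigma\not\equiv0$. So $w=0$ and $\alpha=0$. Choose test sections $f_1,f_2$ with $(\Delta f_i)(x)=a_i$, and let $f_3=Pw$ for a test section $w$. Each $f_i$ is the differential at $\varphi$ of a functional $\int\theta_i(\varphi)\,d\mu_g$ with $\theta_i\in C_c^\infty(B)$. Now $X_3=0$ and $Y_3^+=w$, so \eqref{eq:jac} equals $-\langle E,R(X_1,X_2)w\rangle$. This is nonzero for a suitable $w$.
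\end{proof}

\begin{remark}
The proof of the Jacobi identity in \cite[\S4]{BM} identifies $\Theta$ with the third variation of the action. By \eqref{eq:ricci}, this misses a curvature term off shell.
\end{remark}

A fiber need not admit a flat torsion-free connection. We now enlarge the configuration space so as to obtain an off-shell Poisson algebra in all cases. Fix an embedding $\iota:B\to\R^d$, and write $d\iota$ for its vertical derivative. Let $\nu\to B$ be the orthogonal complement of $d\iota(VB)$ in $\R^d$. Let $\cU^\sharp$ be the set of pairs $(\varphi,n)$ with $\varphi\in\cU$ and $n\in\Sec(\varphi^*\nu)$.

For a source $z\in C^\infty(M,\R^d)$, the Lagrangian $\lambda-z\cdot\iota$ has the same symbol as $\lambda$. Its Euler--Lagrange operator is $E_z(\varphi)=E(\varphi)-d\iota^*z$. On functionals of $(\varphi,z)$ we take its Peierls bracket in the variable $\varphi$, and denote it by $\{\,,\}_z$. For each $(\varphi,n)$ there is exactly one source $z$ with normal component $z^\perp=n$ and $E_z(\varphi)=0$. This defines differential operators
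\[
s(\varphi,n)=(\varphi,z),\qquad p(\varphi,z)=(\varphi,z^\perp),\qquad p\circ s=\mathrm{id}.
\]

\begin{theorem}\label{thm:sharp}
The bracket $\{F,G\}^\sharp=s^*\{p^*F,p^*G\}_z$ does not depend on $\nabla$. It makes $\cF(\cU^\sharp)$ and $\cF_c(\cU^\sharp)$ Poisson algebras, and it has the localization properties of Theorem \ref{thm:closed}.
\end{theorem}

\begin{proof}
The Hessians $P_\varphi-z\cdot\nabla d\iota$ give a hyperbolic family in $(\varphi,z)$, after cutting off the variations of both fields. The proofs of Lemma \ref{lem:ham} and Theorem \ref{thm:closed} apply to it with the partial differential $d_\varphi G$ in place of $dG$. Pullback by $s$ or $p$ preserves equicausality and localization. The connection drops out because $E_z=0$ on the image of $s$. Only the Jacobi identity is left.

We claim that $s^*A=0$ implies $s^*\{A,G\}_z=0$. At a point $(\varphi,z)$ in the image of $s$, the section $X=\Delta\,d_\varphi G$ satisfies $dE_z(X)=0$. Put $\varphi_\varepsilon=\ch(\varepsilon\kappa X)$ and $(\varphi_\varepsilon,z_\varepsilon)=s(p(\varphi_\varepsilon,z))$, with $\kappa=1$ near a set that localizes $A$. Then $z_\varepsilon-z$ is tangential and $d\iota^*(z_\varepsilon-z)=E_z(\varphi_\varepsilon)$. So the derivative of $z_\varepsilon$ at $\varepsilon=0$ vanishes near that set. Differentiating $A(\varphi_\varepsilon,z_\varepsilon)=0$ gives $d_\varphi A(X)=0$, which is the claim.

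Apply the claim to $A=\{p^*F,p^*G\}_z-p^*\{F,G\}^\sharp$. It gives
\[
\{\{F,G\}^\sharp,H\}^\sharp=s^*\{\{p^*F,p^*G\}_z,p^*H\}_z .
\]
The cyclic sum vanishes by \eqref{eq:jac} for fixed $z$, because $E_z=0$ on the image of $s$.
\end{proof}

\section{Structure of the on-shell algebra}

Let $\cK_p(\cU)$ be the space of equicausal functionals $Y(\varphi;\alpha_1,\dots,\alpha_p)$, with $\varphi\in\cU$ and $\alpha_i\in\Sec(\varphi^*V^*B)$, that are multilinear and alternating in the $\alpha_i$. By homogeneity, a compact set and a cone that serve near $(\varphi_0;0,\dots,0)$ serve for all $\alpha_i$. The Koszul differential
\[
(\delta Y)(\varphi;\alpha_2,\dots,\alpha_p)=Y(\varphi;E(\varphi),\alpha_2,\dots,\alpha_p)
\]
maps $\cK_p(\cU)$ to $\cK_{p-1}(\cU)$ by Lemma \ref{lem:calc}. It is linear over $\cK_0(\cU)=\cF(\cU)$, and $\delta^2=0$.

\begin{definition}
The \emph{on-shell ideal} is $\cI(\cU)=\delta\cK_1(\cU)$, and the \emph{on-shell algebra} is $\cA(\cU)=\cF(\cU)/\cI(\cU)$.
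\end{definition}

To study them we deform fields into solutions. Fix a chart at $\varphi_0\in\cS$. With $D$ a background covariant derivative, $E(u)=\sigma_{j^1u}D^2u+b(j^1u)$ and $b(0)=0$. For a cutoff $\kappa$ and small $u$, put
\[
\tE(u)=\sigma_{\kappa j^1u}\,D^2u+b(\kappa j^1u).
\]
This equals $E(u)$ where $\kappa=1$, and it is linear outside $\supp\kappa$. The linearizations $\tP_u=d\tE[u]$ form a hyperbolic family, with Green operators $\tD^\pm_u$. By Taylor's formula, $\tE(u)-\tE(u')$ is a hyperbolic operator applied to $u-u'$. So Lemma \ref{lem:uniq}$(i)$ applies to such differences.

\begin{proposition}\label{prop:moller}
Let $\chi=\chi_++\chi_-$, where $\chi_\pm$ is a cutoff supported in $\{\pm(t-t_0)>0\}$, and let $\kappa=1$ near $\supp\chi$. For every admissible cone $C$ there is a $C$-causal map $(u,\ell)\mapsto\Phi_\ell(u)$, defined near $\{0\}\times[0,1]$, such that $\Phi_0(u)=u$, $\Phi_\ell(0)=0$ and
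\begin{equation}\label{eq:Phi}
\tE(\Phi_\ell(u))=(1-\ell\chi)\tE(u),\qquad \Phi_\ell(u)=u\ \text{ near }\Sigma_{t_0}.
\end{equation}
For constant $\ell$ we have $\partial_\ell\Phi_\ell(u)=-A_\ell\tE(u)$, where $A_\ell=\tD^+_{\Phi_\ell(u)}\chi_++\tD^-_{\Phi_\ell(u)}\chi_-$.
\end{proposition}

\begin{proof}
Write $\tE(u)=\tP_0u+\mathcal N(u)$, where the differential operator $\mathcal N$ is supported in $\supp\kappa$. Let $K_1$ be a compact domain with smooth boundary that contains $\supp\kappa$ in its interior. The smooth sections supported in $K_1$ form a tame Fr\'echet space \cite[II.1.3]{Ham}. On small pairs of such sections consider the smooth tame map
\[
(u,f)\mapsto(u,k),\qquad k=\tE(u+\tD_0^+f)-\tE(u)=f+\mathcal N(u+\tD_0^+f)-\mathcal N(u).
\]
With $r=u+\tD_0^+f$, its derivative in $f$ is $\tP_r\tD_0^+$. This has the two-sided inverse $\tP_0\tD_r^+=1-d\mathcal N[r]\tD_r^+$, which is smooth and tame by Theorem \ref{thm:green}. The Nash--Moser theorem \cite[Theorem III.1.1.1]{Ham} states that a smooth tame map of tame spaces, whose derivative has a smooth tame family of inverses, has a smooth local inverse. So we obtain $f=f(u,k)$ near $(0,0)$, with $f(u,0)=0$.

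Let $\kappa_1$ be supported in $K_1$ and equal to $1$ near $\supp\kappa$. For arbitrary small $u,k$ put $r^+(u,k)=u+\tD_0^+f(\kappa_1u,\kappa_1k)$. Then $\tE(r^+)=\tE(u)+\kappa_1k$. By Lemma \ref{lem:uniq}, $r^+-u$ is supported in $J^+(\supp\kappa_1 k)$. Differentiating the equation gives
\[
dr^+(v,k')=v+\tD^+_{r^+}\,\kappa_1\big((\tP_u-\tP_{r^+})v+k'\big).
\]
Hence $r^+$ is causal, by Corollary \ref{cor:green} and Lemma \ref{lem:calc}$(iv)$. Define $r^-$ in the same way and set
\[
\Phi_\ell(u)=r^+\big(u,-\ell\chi_+\tE(u)\big)+r^-\big(u,-\ell\chi_-\tE(u)\big)-u .
\]
This is defined for small $u$ because $\tE(0)=0$. The two corrections to $u$ are supported on opposite sides of $\Sigma_{t_0}$, which gives \eqref{eq:Phi}. Finally, $\partial_\ell\Phi_\ell(u)$ and $-A_\ell\tE(u)$ solve the same linear equation and vanish near $\Sigma_{t_0}$, so they agree.
\end{proof}

\begin{lemma}\label{lem:homotopy}
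Let $Y$ be the germ at $\varphi_0$ of an element of $\cK_p$, localized in $K$, and assume also that $\kappa=1$ near $K$. Put $c_\ell=1-\ell\chi$ and
\[
(\Pi_\ell Y)(u;\alpha_1,\dots,\alpha_p)=Y(\Phi_\ell(u);c_\ell\alpha_1,\dots,c_\ell\alpha_p).
\]
There is a linear operation $H$, raising the degree of such germs by one, with $Y-\Pi_1Y=\delta HY+H\delta Y$.
\end{lemma}

\begin{proof}
Let $d_uY$ be the derivative in the first argument, and define $HY=\int_0^1h_\ell Y\,d\ell$ by
\[
(h_\ell Y)(u;\alpha_0,\dots,\alpha_p)=\sum_{i=0}^p(-1)^i\,d_uY\big(\Phi_\ell(u);c_\ell\alpha_0,\dots,\widehat{c_\ell\alpha_i},\dots,c_\ell\alpha_p\big)(A_\ell\alpha_i).
\]
It is equicausal by Lemma \ref{lem:calc}, Corollary \ref{cor:green} and Proposition \ref{prop:moller}. It involves the $\alpha_i$ only near $K\cup\supp\chi$, so $\delta$ may be computed with $\tE$ in place of $E$.

In $\delta h_\ell Y$, the term $i=0$ is $d_uY(\Phi_\ell(u);c_\ell\alpha_1,\dots,c_\ell\alpha_p)(A_\ell\tE(u))$. The other terms contain $c_\ell\tE(u)=\tE(\Phi_\ell(u))$. They cancel the terms of $h_\ell\delta Y$ in which the derivative falls on $Y$. In the remaining terms of $h_\ell\delta Y$ the derivative falls on $\tE$, and $\tP_{\Phi_\ell(u)}A_\ell\alpha_i=\chi\alpha_i$. Thus
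\[
(\delta h_\ell+h_\ell\delta)Y=d_uY(\Phi_\ell(u);c_\ell\alpha_1,\dots,c_\ell\alpha_p)(A_\ell\tE(u))+\sum_iY(\Phi_\ell(u);c_\ell\alpha_1,\dots,\chi\alpha_i,\dots,c_\ell\alpha_p).
\]
The right side is $-\partial_\ell\Pi_\ell Y$. Integrate over $\ell$.
\end{proof}

\begin{theorem}\label{thm:koszul}
For every open $\cU\subset\cC$, the sequence
\[
\cdots\xrightarrow{\ \delta\ }\cK_2(\cU)\xrightarrow{\ \delta\ }\cK_1(\cU)\xrightarrow{\ \delta\ }\cF(\cU)\longrightarrow\cA(\cU)\longrightarrow0
\]
is exact. A functional $F\in\cF(\cU)$ belongs to $\cI(\cU)$ if and only if, for every solution $\varphi_0\in\cU$, there are a neighborhood $\cW$ of $\varphi_0$ and a compact set $K$ such that
\begin{equation}\label{eq:null}
F(\varphi)=0\quad\text{whenever $\varphi\in\cW$ and $E(\varphi)=0$ near $K$.}
\end{equation}
\end{theorem}

\begin{proof}
If $F=\delta Y$, then \eqref{eq:null} holds with any $K$ that localizes $Y$. For the rest, let $Y\in\cK_p(\cU)$, where either $p\ge1$ and $\delta Y=0$, or $p=0$ and $Y$ satisfies \eqref{eq:null}. We must show that $Y$ is in the image of $\delta$. Local primitives can be patched by Proposition \ref{prop:pu}, so it suffices to work near one $\varphi_0$.

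Suppose that $\varphi_0\notin\cS$. Choose a test section $w$ with $\langle E(\varphi_0),w\rangle\ne0$, and put $Y_0(u;\alpha)=\langle\alpha,w\rangle/\langle E(u),w\rangle$. Then $\delta Y_0=1$ and $Y=\delta(Y_0\wedge Y)$.

Suppose that $\varphi_0\in\cS$. Let $K$ localize $Y$ and, if $p=0$, also satisfy \eqref{eq:null}. Take $\chi=1$ near $K$, and take $\Sigma_{t_0}$ in the past of $\supp\chi$. If $p\ge1$, then $\Pi_1Y=0$ because $c_1=0$ near $K$. If $p=0$, then $\Pi_1Y=0$ because $\Phi_1(u)$ is small and solves the equation near $K$. In both cases Lemma \ref{lem:homotopy} gives $Y=\delta HY$.
\end{proof}

\begin{corollary}\label{cor:poisson}
The Peierls bracket makes $\cA(\cU)$ a Poisson algebra, and this structure does not depend on $\nabla$. Restriction to $n=0$ is a surjective Poisson homomorphism $\cF(\cU^\sharp)\to\cA(\cU)$.
\end{corollary}

\begin{proof}
Since $P_uX_G=0$, formula \eqref{eq:hess} gives $dE[u](X_G)=\Gamma_u(X_G,\cdot)^*E(u)$. Hence, in a chart, $\{\delta Y,G\}=\delta Y'$ with
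\[
Y'(u;\alpha)=d_uY(u;\alpha)(X_G)+Y\big(u;\Gamma_u(X_G,\cdot)^*\alpha\big).
\]
This is equicausal by Lemma \ref{lem:ham}. Membership in $\cI$ is a local property, so the bracket descends to $\cA(\cU)$.

Let $\varphi$ be close to a solution and solve the equation near the causal hull of a set that localizes the functionals involved. Then \eqref{eq:jac} vanishes at $\varphi$, and $P_\varphi$ does not depend on $\nabla$ near the hull. The source in $s(\varphi,0)$ also vanishes there, so $\{F,G\}^\sharp(\varphi,0)=\{F(\cdot,0),G(\cdot,0)\}(\varphi)$. By Theorem \ref{thm:koszul}, the corresponding three identities hold modulo $\cI(\cU)$. Surjectivity is seen on functionals that do not depend on $n$.
\end{proof}

We can now compare $\cI(\cU)$ with the vanishing ideal $\cI_0(\cU)=\{F\in\cF(\cU):F|_{\cS\cap\cU}=0\}$. Call a solution $\varphi_0$ \emph{stable} if, for every compact subset of $\Sigma_0$, all sufficiently $C^\infty$-small perturbations of its Cauchy data supported in that subset are the data of elements of $\cS$.

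\begin{corollary}\label{cor:stable}
If every solution in $\cU$ is stable, then $\cI(\cU)=\cI_0(\cU)$. In that case $\cA(\cU)$ is an algebra of functions on $\cS\cap\cU$.
\end{corollary}

\begin{proof}
Clearly $\cI\subset\cI_0$. Let $F\in\cI_0(\cU)$ and $\varphi_0\in\cS\cap\cU$. Choose a neighborhood $\cW\subset\cU$ of $\varphi_0$ and a compact $K$ such that $F$ is localized in $K$ on $\cW$, and such that membership in $\cW$ depends only on jets over $K$. Let $D=J(K)\cap\{|t|\le t_1\}$, with $t_1>\max_K|t|$. Suppose that $\varphi$ is close to $\varphi_0$ and solves the equation near $D$. In the chart, multiply its Cauchy data by a fixed cutoff equal to $1$ near $D\cap\Sigma_0$. By stability these are the data of some $\varphi'\in\cS$, and $\varphi'=\varphi$ near $K$ by Lemma \ref{lem:uniq}$(ii)$. So $F(\varphi)=F(\varphi')=0$, and Theorem \ref{thm:koszul} applies.
\end{proof}

\begin{remark}\label{rem:blowup}
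The hypothesis cannot be dropped. Consider $\partial_t^2\phi-\partial_x^2\phi=\phi^2$ on $\R\times S^1$. The spatial mean $y(t)$ of a global solution satisfies $y''=\overline{\phi^2}\ge y^2$. If $y$ is not constant, we may reverse time and assume that $y'>0$ from some point on and that $y\to\infty$. Then $y'^2/2-y^3/3$ is nondecreasing, so $y$ blows up in finite time. Hence $y$ is constant and $\phi=0$. Thus $\cS=\{0\}$. Linear functionals belong to $\cI_0$, but their brackets need not vanish at $0$. So $\cI_0$ is not a Poisson ideal, and $\cI\ne\cI_0$.
\end{remark}

\begin{remark}
In \cite[\S5]{BM} the ideal is generated only by vector fields whose values are smooth sections. That ideal never contains $\cI(\cU)$ if $\cU$ contains a solution $\varphi_0$. Take a compactly supported, nonsmooth $w$ with $\WF(w)$ disjoint from $\pm C$. The functional $\langle w,E(u)\rangle$, multiplied by a bump functional equal to $1$ near $\varphi_0$, lies in $\cI(\cU)\cap\cF_c(\cU)$. If it were of the form $\langle X_u,E(u)\rangle$ with test sections $X_u$, differentiation at $0$ would give $P(w-X_0)=0$, and so $w=X_0$. Together with Corollary \ref{cor:stable} and Remark \ref{rem:blowup}, this answers the question of \cite{Mor} for equicausal functionals.
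\end{remark}

We turn to the time-slice axiom. Let $N$ be an open, causally convex neighborhood of $\Sigma_0$. It is a globally hyperbolic spacetime, and we mark the objects of the two spacetimes with subscripts $M$ and $N$. The Green operators on $N$ are the restrictions of those on $M$. So the restriction map $\mathrm{res}:\cC_M\to\cC_N$ induces a Poisson homomorphism
\[
\mathrm{res}^*:\cA_N(\cC_N)\to\cA_M(\cC_M).
\]
By Proposition \ref{prop:pu}, $\cU\mapsto\cA(\cU)$ is a sheaf. By Theorem \ref{thm:koszul}, its stalks vanish outside $\cS$.

\begin{theorem}\label{thm:slice}
With this notation:
\begin{itemize}
\item[$(i)$] $\mathrm{res}:\cS_M\to\cS_N$ is a homeomorphism onto its image;
\item[$(ii)$] for every $\varphi_0\in\cS_M$, pullback is an isomorphism of Poisson algebras from the stalk of $\cA_N$ at $\varphi_0|_N$ to the stalk of $\cA_M$ at $\varphi_0$;
\item[$(iii)$] $\mathrm{res}^*:\cA_N(\cC_N)\to\cA_M(\cC_M)$ is an isomorphism if and only if every element of $\cS_N$ extends to an element of $\cS_M$.
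\end{itemize}
\end{theorem}

\begin{proof}
Work in a chart at $\varphi_0\in\cS_M$. Given a compact $K\subset M$, let $D=J(K)\cap\{|t|\le t_1\}$ with $t_1>\max_K|t|$. Choose $\varepsilon>0$ so that $K_N=D\cap\{|t|\le\varepsilon\}$ lies in $N$. Let $\chi$ vanish near $\Sigma_0$ and equal $1$ near $D\cap\{|t|\ge\varepsilon\}$, and let $\kappa=1$ near $D\cup\supp\chi$. Write $\Phi$ for the map $\Phi_1$ of Proposition \ref{prop:moller}. It has two properties.
\begin{itemize}
\item[(a)] If $E(u)=0$ near $K_N$, then $E(\Phi(u))=0$ near $D$. This is \eqref{eq:Phi}.
\item[(b)] If $u=u'$ near $K_N$, then $\Phi(u)=\Phi(u')$ near $K$. Indeed, by \eqref{eq:Phi} the two sections agree near $D\cap\Sigma_0$ and have the same $\tE$ near $D$, so Lemma \ref{lem:uniq} applies.
\end{itemize}
Below, $\rho\in C_c^\infty(N)$ equals $1$ on a sufficiently large compact subset of $N$.

\proofstep{Proof of $(i)$}
Let $\varphi_n\in\cS_M$ and $\varphi_n|_N\to\varphi_0|_N$. For large $n$ the section $u_n=\rho\,\ch^{-1}(\varphi_n)$ is defined, and $u_n\to0$. By (a) and Lemma \ref{lem:uniq}$(ii)$, $\varphi_n=\ch(\kappa\Phi(u_n))$ near $K$. Since $\Phi(u_n)\to0$ and $K$ is arbitrary, $\varphi_n\to\varphi_0$. Constant sequences give injectivity.

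\proofstep{Proof of $(ii)$}
Let $F$ be a germ on $\cC_M$, localized in $K$. By Lemma \ref{lem:homotopy}, $F-F\circ\Phi=\delta HF$. By (b), $F\circ\Phi$ is localized in $K_N$, so it is the pullback of a germ on $\cC_N$. This proves surjectivity.

Now let $F$ be a germ on $\cC_N$, localized in $K_0\subset N$, whose pullback lies in $\cI_M$. The pullback satisfies \eqref{eq:null} for some $K\supset K_0$. The compact set
\[
K'=K_N\cup\big(J^-(K_0)\cap\{t\ge0\}\big)\cup\big(J^+(K_0)\cap\{t\le0\}\big)
\]
lies in $N$ by causal convexity. Let $u$ be a small section on $N$ with $E(u)=0$ near $K'$. By (a), $\Phi(\rho u)$ solves the equation near $D$, so $F(\Phi(\rho u))=0$. By Lemma \ref{lem:uniq}, $\Phi(\rho u)=u$ near $K_0$. Thus $F(u)=0$, and Theorem \ref{thm:koszul} on $N$ shows that $F\in\cI_N$.

\proofstep{Proof of $(iii)$}
If $\mathrm{res}(\cS_M)=\cS_N$, then $(i)$ and $(ii)$ identify the two sheaves, and hence their global sections. Otherwise let $\psi\in\cS_N\setminus\mathrm{res}(\cS_M)$.

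Suppose first that $\psi$ is not in the closure of $\mathrm{res}(\cS_M)$. Choose $F$ with $F(\psi)=1$ which vanishes on a neighborhood of that closure. Then $F\notin\cI_N$, while $\mathrm{res}^*F\in\cI_M$ by Theorem \ref{thm:koszul}. So the map is not injective.

Suppose instead that $\varphi_n|_N\to\psi$ for distinct $\varphi_n\in\cS_M$. The sequence has no accumulation point in $\cC_M$, since such a point would be a solution extending $\psi$. A partition of unity gives $F\in\cF(\cC_M)$ with $F(\varphi_n)=n$. If $F-\mathrm{res}^*G\in\cI_M$, then $G(\varphi_n|_N)=n$, which contradicts the continuity of $G$ at $\psi$. So the map is not surjective.
\end{proof}

\section{Wave maps}

Let $B=M\times\mathcal M$ for a Riemannian manifold $(\mathcal M,h)$, let $\cO=J^1B$, and let $\lambda=-\frac12\operatorname{tr}_g\varphi^*h$. Then $\sigma=g^{-1}\otimes h$, and $C$ is a half of the light cone. For the Levi-Civita connection, $P_\varphi$ is, up to sign, the Jacobi operator used in \cite[\S6]{BM}. The equicausal functionals are closed under its Peierls bracket. By Theorem \ref{thm:jacobi}, this bracket satisfies the Jacobi identity off shell exactly when $h$ is flat.

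If $\mathcal M$ is compact, simply connected and of positive dimension, no other connection helps. A flat torsion-free connection would have a developing map, which would be a local diffeomorphism from a compact manifold to Euclidean space. Theorem \ref{thm:sharp} still applies. Its proof only uses that $d\iota$ is injective on $VB$, so for the sphere $S^k$ we may take $\iota$ to be the inclusion of the fiber in $\R^{k+1}$. Then $\nu$ is a trivial line bundle, and $n$ is a single scalar field that plays the role of the Lagrange multiplier for $|\varphi|^2=1$. The functionals of $(\varphi,n)$ form a Poisson algebra, which maps onto the on-shell algebra of wave maps.

On two-dimensional Minkowski space, wave maps into a compact target exist globally for all smooth data \cite{Gu}. Every solution is then stable, and every solution on $N$ extends. So $\cA(\cC)$ is a Poisson algebra of functions on the space of wave maps, and it satisfies the time-slice axiom for every $N$. When some wave map on $N$ forms a singularity in $M$, Theorem \ref{thm:slice} shows that the axiom fails for the algebras and still holds for germs.

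\section{Conclusions and Outlook}

Equicausal functionals support the algebraic description of nonlinear hyperbolic theories on any fiber bundle. The two obstructions we met are both described exactly. Curvature obstructs the off-shell Jacobi identity, and a multiplier field removes this obstruction. Solutions that fail to extend obstruct the time-slice axiom, and passing to germs removes that one.

Some questions are not addressed here. Gauge theories violate Definition \ref{def:hyp} before gauge fixing. The partitions of unity in Section 5 produce functionals whose spacetime support is compact only locally on $\cC$, so Theorem \ref{thm:slice}$(iii)$ concerns $\cF$ rather than $\cF_c$. We also make no claim about completeness or about continuity of the bracket, for which the spaces of \cite{Dab} seem the natural setting.

\appendix

\section{Energy estimates and uniqueness}\label{app:A}

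In coordinates $(x^0,x')$, let $Q$ be a system of second order with principal part $a^{ik}\partial_i\partial_k$. Assume that the matrices $a^{ik}=a^{ki}$ are symmetric and that, uniformly,
\begin{equation}\label{eq:signs}
a^{00}<0,\qquad a(\xi)>0\ \text{ for }\xi_0=0,\ |\xi|=1 .
\end{equation}
For $w$ with compact support in $x'$ and a large constant $c$, put
\[
\mathcal H(x^0)=\int\Big(-a^{00}\partial_0w\cdot\partial_0w+\sum_{i,k\ge1}a^{ik}\partial_iw\cdot\partial_kw+c|w|^2\Big)dx' .
\]
By G\aa rding's inequality, $\mathcal H$ is equivalent to $\|\partial_0w\|_{L^2}^2+\|w\|_{H^1}^2$. Integration by parts in $x'$, using the symmetry of the matrices, gives
\begin{equation}\label{eq:energy}
\mathcal H'\le c'\mathcal H+2\|Qw\|_{L^2}\|\partial_0w\|_{L^2}.
\end{equation}
The constants depend only on the bounds in \eqref{eq:signs} and on the $C^1$ norms of the coefficients.

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
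We first prove a local statement. Suppose that $Pw=0$ near $y$, and that $w=0$ near $y$ on the side $\tau<\tau(y)$, where $d\tau$ is timelike. Extend the vector $T$ of (H2) to a local vector field; note that $d\tau(T)\neq0$. Take independent first integrals $x'$ of $T$ that vanish at $y$, and put $x^0=\tau-\tau(y)+|x'|^2$. Then $SP$ satisfies \eqref{eq:signs} near $y$, and $w$ is supported in $|x'|^2\le x^0$. By \eqref{eq:energy}, $w=0$ near $y$.

For $(i)$, choose $p\gg x$ so close to $x$ that the hypotheses hold with $p$ in place of $x$. As $\Sigma_{t_0}$ is noncharacteristic, $w$ vanishes to infinite order on it near $D_p\cap\Sigma_{t_0}$. So, on $I^-(p)$, we may replace $w$ by $0$ for $t<t_0$. The spacetime $I^-(p)$ is globally hyperbolic and has a Cauchy temporal function $\tau$. We have $\tau\to+\infty$ at each point of $\partial I^-(p)$. Indeed, $\tau$ is unbounded along a timelike curve ending at that point, and the chronological futures of the points of this curve are neighborhoods of it. Since $D_p$ is compact, $\tau$ attains a minimum on $\supp w\cap I^-(p)$ unless this set is empty. A minimum contradicts the local statement.

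For $(ii)$, replace the second section by the first for $t<t_0$, and use the closure of the set where they differ in place of $\supp w$. At a minimum of $\tau$ the two sections have the same $1$-jet. Near this point their difference in fiber coordinates solves a linear hyperbolic equation, by Taylor's formula. The local statement again gives a contradiction.
\end{proof}

\section{Green operators}\label{app:B}

We prove Theorem \ref{thm:green} for the retarded operator; the advanced one is obtained by reversing time. Steps 1 and 2 treat a model on $\R^m$, Step 3 passes to $M$, and Step 4 separates the two frequency cones.

\proofstep{Step 1. The model operator}
Take local coordinates with $x^0=t$ and $\partial_0=T$, and a local frame of $V$. Let $0\le\beta\le1$ be a cutoff supported in the coordinate patch. On $\R^m$ put
\[
Q_u=\beta\,S_{q_u}P_u+(1-\beta)\Big(-\partial_0^2+\sum_{i\ge1}\partial_i^2\Big).
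\]
Its coefficients are constant outside a compact set, and \eqref{eq:signs} holds uniformly in $u$ by convexity. It is hyperbolic for a Minkowski metric with a large speed of light, independent of $u$. For such a system and $f\in C_c^\infty$, there is a smooth solution $w=G_uf$ of $Q_uw=f$ that vanishes for large negative $t$. This is the linear case of the existence theorem in \cite{HKM}. By Lemma \ref{lem:uniq}$(i)$ the solution is unique and propagates with bounded speed. Applying \eqref{eq:energy} to $w$ and its derivatives shows that $e^{-\gamma t}w\in H^n(\R^m)$ when $\gamma$ is large, depending on $n$.

Put $Q^\gamma=e^{-\gamma t}Q_ue^{\gamma t}$, which is $Q_u$ with $\partial_0$ replaced by $\partial_0+\gamma$. Let $\|v\|_{n,\gamma}$ be the $L^2(\R^m)$ norm of $(\gamma^2+|\xi|^2)^{n/2}\widehat v$, and let $\|v\|=\|v\|_{0,\gamma}$. Multiplying \eqref{eq:energy} by $e^{-2\gamma t}$ and integrating gives
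\begin{equation}\label{eq:weighted}
\gamma\|v\|_{1,\gamma}\le c_0\|Q^\gamma v\|,\qquad \gamma\ge\gamma_0,
\end{equation}
first for test functions $v$ and then for $v\in H^2$.

Apply this to the derivatives of $v$, and use the interpolation inequality
\[
\|[\partial^\alpha,a]\phi\|\lesssim\|a\|_{C^1}\|\phi\|_{H^{|\alpha|-1}}+\|a\|_{C^{|\alpha|}}\|\phi\| .
\]
Writing $\|Q_u\|_{C^n}$ for the norm of the coefficients, we get for $n\ge1$
\[
\gamma\|v\|_{n+1,\gamma}\lesssim_n\|Q^\gamma v\|_{n,\gamma}+\|Q_u\|_{C^1}\|v\|_{n+1,\gamma}+\gamma^{n-1}\|Q_u\|_{C^n}\|v\|_{2,\gamma}.
\]
For large $\gamma$ the middle term is absorbed, and for $n=1$ so is the last. Fix a large $\gamma=\gamma_n$. Locally uniformly in $u$ we obtain the tame estimate
\[
\|\chi G_u\chi'f\|_{H^{n+1}}\lesssim_n\|\chi'f\|_{H^n}+\|Q_u\|_{C^n}\|\chi'f\|_{H^1}.
\]
We have $G_u-G_{u'}=G_u(Q_{u'}-Q_u)G_{u'}$, and $Q_{u'}-Q_u$ has compact support. This gives continuity, then $dG=-G\,dQ\,G$, and then smoothness with all derivatives tame.

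\proofstep{Step 2. Frequencies grow by at most a constant factor}
We show that $\WF'(\{G_u:u\in Z\})$ has no element with input $0$. The proof uses exponential weights of logarithmic strength, a standard device in semiclassical analysis (compare \cite[Chapter 8]{Zwo}). All constants are uniform in $u\in Z$.

For $s,L>0$ and large $\omega$, put
\[
\mu=s\log\omega,\qquad[\xi]=\max(|\xi|,\omega),\qquad\psi(\xi)=\min\big(L,\log([\xi]/\omega)\big).
\]
Let $W$ be the Fourier multiplier $e^{\mu\psi}$. Its symbol is $1$ for $|\xi|\le\omega$ and $\omega^{sL}$ for $|\xi|\ge e^L\omega$. With $\zeta=\xi-\eta$ we have $[\eta]\le(1+|\zeta|)[\xi]$, and so
\[
|\psi(\xi)-\psi(\eta)|\le\min\Big(L,\ \frac{|\zeta|}{\omega},\ \frac{|\zeta|(1+|\zeta|)}{[\eta]}\Big).
\]
For $a\in C_c^\infty$, the Fourier kernel of $WaW^{-1}-a$ is a constant times $\widehat a(\zeta)\big(e^{\mu(\psi(\xi)-\psi(\eta))}-1\big)$. Up to that constant it is bounded by
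\[
\frac{\mu}{[\eta]}\,|\widehat a(\zeta)|\,|\zeta|(1+|\zeta|)\,e^{\mu\min(L,|\zeta|/\omega)} .
\]
The exponential is at most $e$ for $|\zeta|\le\omega/\mu$. Elsewhere it is at most $\omega^{sL}$, which is compensated by the rapid decay of $\widehat a$. For $1\le\gamma\le\omega$ we have $2[\eta]\ge(\gamma^2+|\eta|^2)^{1/2}$. Young's inequality therefore bounds $WaW^{-1}-a$ from $\|\cdot\|_{-1,\gamma}$ to $L^2$ by a constant times $\mu$. Since $W$ commutes with constant coefficient operators,
\[
\|WQ^\gamma v-Q^\gamma Wv\|\le c_1\mu\|Wv\|_{1,\gamma}\qquad\text{for }\omega\ge\omega_0(s,L).
\]
The constant $c_1$ does not depend on $s$ or $L$. Take $\gamma=c_2\mu$ with $c_2=2c_0c_1$. By \eqref{eq:weighted}, for large $\omega$,
\begin{equation}\label{eq:W}
\|Wv\|\le\|WQ^\gamma v\| .
\end{equation}

Let $\chi,\chi'$ be cutoffs supported in $|t|\le t_1$, and put $L=2c_2t_1+1$. Given a large $\xi$, set $\omega=|\xi|/(2e^L)$, and let $|\eta|\le\omega/2$. Let $f$ be $\chi'e^{i\eta\cdot x}$ times a constant unit vector, and let $v=e^{-\gamma t}G_uf$. The functions $\chi e^{\gamma t}$ and $\chi'e^{-\gamma t}$ have $H^n$ norms $O(\gamma^n\omega^{c_2st_1})$ for every $n$. So their Fourier transforms have $L^2$ norm $O(\omega^{-\infty})$ outside the ball of radius $\omega/2$. With \eqref{eq:W} this gives
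\[
\|v\|\le\|Wv\|\le\|W(e^{-\gamma t}f)\|\lesssim\omega^{c_2st_1}.
\]
Write the Fourier transform of $\chi G_uf=(\chi e^{\gamma t})v$ at $\xi$ as a convolution. The frequencies of $v$ below $e^L\omega$ are at distance at least $\omega$ from $\xi$, and they contribute $O(\omega^{-\infty})$. By the Cauchy--Schwarz inequality, the others contribute $O(\omega^{2c_2st_1-sL})=O(\omega^{-s})$. As $s$ is arbitrary, the Fourier transform of the kernel of $\chi G_u\chi'$ decays rapidly on the cone $|\eta|\le|\xi|/(4e^L)$. This proves the claim.

\proofstep{Step 3. Gluing}
Let $f$ be supported in a compact set $K$, and fix $t_1$. Cover the compact set $K_1=J^+(K)\cap\{t\le t_1\}$ by the interiors of finitely many sets $\{\beta=1\}$ from Step 1. For small $\varepsilon>0$, choose finitely many cutoffs $\rho_j$ with sum $1$ near $K_1$, where $\rho_j$ is supported in $t_j\le t\le t_j+\varepsilon$. By the bound on the speed, we can arrange that, for a suitable model $G_{j,u}$, solutions with source in $\supp\rho_j$ stay inside $\{\beta=1\}$ until time $t_j+4\varepsilon$. Let $\theta_j(t)$ equal $1$ for $t\le t_j+2\varepsilon$ and $0$ for $t\ge t_j+3\varepsilon$. Put
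\[
\mathsf R_u=\sum_j\theta_j\,G_{j,u}S_{q_u}\rho_j,\qquad \mathsf N_u=-\sum_j[P_u,\theta_j]\,G_{j,u}S_{q_u}\rho_j .
\]
Then $P_u\mathsf R_u=\sum_j\rho_j-\mathsf N_u$. By Lemma \ref{lem:uniq}$(i)$, both operators move supports into their causal future. Moreover $\mathsf N_u$ raises the minimum of $t$ on the support by at least $\varepsilon$. So, for large $n_0$, the section
\[
w=\mathsf R_u\sum_{n<n_0}\mathsf N_u^nf
\]
is supported in $J^+(\supp f)$ and solves $P_uw=f$ for $t<t_1$. By uniqueness, these solutions are compatible as $t_1\to\infty$, and they define $\Delta_u^+$.

Thus $\chi\Delta_u^+\chi'$ is a finite sum of compositions of model operators and compactly supported differential operators. It is smooth and tame by Step 1. By Step 2 and (W1), its uniform $\WF'$ has no element with input $0$. The transpose of $\Delta_u^+$ is the advanced Green operator of $P_u^t$, so there is no element with output $0$ either. For $u\in Z$, the operators $\chi\Delta^+_u\chi'$ are uniformly bounded on smooth sections and, by transposition, on distributions.

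\proofstep{Step 4. Separation of the cones}
Let $(x,\xi;y,\eta)$ belong to the uniform $\WF'$, with $(x,\xi)\ne(y,\eta)$. Apply (W2) in each variable to $P_u\Delta^+_u=\Delta^+_uP_u=1$. With Step 3, it gives $\xi,\eta\in\dot C\cup(-\dot C)$. The kernels are real, so it remains to exclude $\xi\in-\dot C$, $\eta\in\dot C$.

Identify $V$ with $V^*$ by a fiber metric. All pseudodifferential operators below are properly supported, with kernels in $|t-t'|\le1$. Choose $\Pi$ of order zero, microlocally equal to $1$ near $-\dot C$ and to $0$ near $\dot C$. Choose compactly supported $A_1,A_2$, elliptic at $(x,\xi)$ and $(y,\eta)$, whose microsupports lie in the regions where $\Pi$ is $1$ and $0$ respectively. The microsupport of $[P_u,\Pi]$ lies in a fixed closed cone that avoids $\pm\dot C$ and the microsupport of $A_2$. On that cone $P_u$ is elliptic. A microlocal parametrix gives
\[
[P_u,\Pi]=L_uP_u+\mathsf S_u,
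\]
where $\mathsf S_u$ and $L_uA_2$ have kernels bounded in $C^\infty$ for $u\in Z$.

The operator $\Delta_u^+$ extends to sections on whose support $t$ is bounded below, and there it is the inverse of $P_u$. Hence $\Pi\Delta_u^+=\Delta_u^+\Pi+\Delta_u^+[P_u,\Pi]\Delta_u^+$, and
\[
A_1\Delta_u^+A_2=A_1(1-\Pi)\Delta_u^+A_2+A_1\Delta_u^+\Pi A_2+A_1\Delta_u^+L_uA_2+A_1\Delta_u^+\mathsf S_u\Delta_u^+A_2 .
\]
Each term contains a uniformly smoothing factor and, by the support properties, involves only a compact part of $M$. By Step 3 the kernels of $A_1\Delta_u^+A_2$ are bounded in $C^\infty$. Since $\xi$ and $\eta$ are both nonzero, this excludes $(x,\xi;y,\eta)$ from the uniform $\WF'$. This proves \eqref{eq:WF} and completes the proof of Theorem \ref{thm:green}. \qed

\end{document}
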